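\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\omin}{\otimes_{\min}}

\begin{document}

\title[Nuclear pairs and opposite algebras]{A Simple C*-Algebra Which Forms a Nuclear Pair with Itself but not with Its Opposite}
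\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple separable unital C*-algebra $S$ such that there is only one C*-norm on $S \odot S$, but more than one on $S \odot S^{\op}$. A second example has the reverse behavior. Both algebras have a unique tracial state, have the weak expectation property, and absorb the universal UHF algebra. More generally, for a countable family $(S_j)$ of such algebras, the pairs $(S_j, S_{j'})$ which are nuclear and the pairs $(S_j, S_{j'}^{\op})$ which are nuclear can be prescribed independently, subject only to symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A pair $(A, B)$ of C*-algebras is called \emph{nuclear} if the algebraic tensor product $A \odot B$ has only one C*-norm. This property is unchanged if both algebras are replaced by their opposites. We show that it can be destroyed by replacing just one of them. In fact, we construct a simple separable unital C*-algebra $S$ for which $(S, S)$ is nuclear and $(S, S^{\op})$ is not, and another for which $(S, S^{\op})$ is nuclear and $(S, S)$ is not.

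The opposite algebra entered this subject when Lance~\cite{La} asked whether nuclearity of the pair $(A, A^{\op})$ forces $A$ to be nuclear. Kirchberg gave a counterexample (Theorem~1.2 of~\cite{K1}). He also proved that $(A, B)$ is nuclear whenever $A$ has the weak expectation property (WEP) and $B$ has the local lifting property (LLP)~\cite{K1, K2}. Pisier~\cite{P3} later found a nonnuclear algebra with both properties. Since the WEP and the LLP pass to opposite algebras, Kirchberg's criterion cannot separate $(A, B)$ from $(A, B^{\op})$. Nor can the two pairs be separated if one entry is $B(H)$ or a group C*-algebra, because these are isomorphic to their opposites. To our knowledge it has been open whether the two pairs can ever behave differently, and in particular whether Lance's condition is equivalent to nuclearity of $(A, A)$. We do not know of a place where the question is formally posed.

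Simple C*-algebras not isomorphic to their opposites go back to Connes~\cite{Co}, and separable ones to Phillips~\cite{Ph}. A nuclear example is given in the recent preprint~\cite{N}. Our conclusion is of a different kind, since a nuclear algebra forms a nuclear pair with every C*-algebra.

As in Kirchberg's example, our building blocks are generated by sequences of matrices which asymptotically represent the cone over a fixed algebra. For us this is a subalgebra $D$ of a free group factor. To make a pair of such blocks nuclear, we need enough pairs $(\pi, \beta)$ of finite dimensional approximate representations to compute the norm of $D \omax D$. The new point is that this can be done while keeping every $\pi \otimes \ov{\beta}$ uniformly small on one fixed tensor. We deduce this from an estimate for random matrices, which says roughly that no polynomial in a tuple $U$ of Haar unitaries contains an approximate copy of the complex conjugate tuple~$\ov{U}$.

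Section~\ref{Sec:Def} collects definitions and the results we quote. The random matrix estimate is in Section~\ref{Sec:Haar}, and it is applied to $D \omax D$ in Section~\ref{Sec:D}. We describe the building blocks in Section~\ref{Sec:Blocks}, and determine which pairs of them are nuclear in Section~\ref{Sec:Pairs}. Section~\ref{Sec:Simple} passes to simple algebras and contains the main result, Theorem~\ref{T:Main}. Two remaining questions are stated in Section~\ref{Sec:Open}.

\section{Definitions}\label{Sec:Def}

Representations of unital C*-algebras are assumed unital. We write $\tr$ for the normalized trace on $M_n$. We refer to~\cite{BO} for standard facts on tensor products. In particular, $\omax$ is functorial for unital completely positive maps.

\begin{notation}
Let $F$ be the free group on $g_1, g_2, g_3$. Let $\lambda$ and $\rho$ be its left and right regular representations, and set $M = \lambda(F)''$, so that $M' = \rho(F)''$. Let $C$ be the full C*-algebra of the free group on generators $u_1, u_2, \ldots$. Set
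\[
\kappa = \frac{2\sqrt{2}}{3}
\qquad \text{and} \qquad
\gamma = \frac{49}{50}.
\]
Then $\kappa < \sqrt{\kappa} < \gamma < 1$.

For a matrix, or an operator on $\ell^2(F)$, a bar denotes entrywise complex conjugation. On $C$ it denotes the conjugate linear *-automorphism which fixes every $u_l$. An element $x$ is \emph{real} if $\ov{x} = x$. For a representation $\sigma \colon C \to M_n$, define $\ov{\sigma}(c) = \ov{\sigma(\ov{c})}$. Thus $\ov{\sigma}(u_l) = \ov{\sigma(u_l)}$.
\end{notation}

Fell's absorption principle and the computation of Akemann and Ostrand~\cite{AO} give
\begin{equation}\label{Eq:Fell}
\Big\| \sum_{l=1}^3 a_l \otimes \lambda(g_l) \Big\| = 3\kappa
\end{equation}
for all unitary matrices $a_1, a_2, a_3$.

A C*-algebra $A$ has the WEP if and only if $(A, C)$ is nuclear~\cite{K1}, and this holds whenever $(A, A^{\op})$ is nuclear. (See the introduction to~\cite{P3}.) We also need the following theorem, for which a short proof is given in~\cite{P1}.

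\begin{theorem}[Kirchberg~\cite{K2}]\label{T:Nor}
Let $N$ be a von Neumann algebra and let $t \in C \odot N$. Then $\|t\|_{\max}$ is the supremum of $\|(\pi \times \sigma)(t)\|$ over all commuting representations $\pi$ of $C$ and $\sigma$ of $N$ with $\sigma$ normal.
\end{theorem}

\begin{definition}
A \emph{Haar triple} is a triple $U = (U_1, U_2, U_3)$ of independent Haar distributed elements of the unitary group ${\mathrm{U}}(n)$. For any $U \in {\mathrm{U}}(n)^3$ and $a \in M_k(C^*(F))$, we write $a(U) \in M_k \otimes M_n$ for the result of substituting $U_l$ for $g_l$. Similarly, for $U, W \in {\mathrm{U}}(n)^3$ and $a \in M_k(C^*(F)) \omax C^*(F)$, we obtain $a(U, W) \in M_k \otimes M_n \otimes M_n$.
\end{definition}

\begin{theorem}\label{T:Random}
Let $U$ be a Haar triple and let $\ep > 0$. Limits are taken as $n \to \infty$.
\begin{enumerate}
\item\label{R:Free}
For $g \in F \setminus \{1\}$, we have $\tr(g(U)) \to 0$ in probability.
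\item\label{R:Conc}
If $f \colon {\mathrm{U}}(n)^3 \to {\mathbb{R}}$ is $L$-Lipschitz for the unnormalized Hilbert--Schmidt metric, then
$\PP(|f(U) - \E f(U)| \geq \ep) \leq 2 \exp(-c n \ep^2 / L^2)$,
with an absolute constant $c > 0$.
\item\label{R:Exp}
With probability tending to~$1$, the map $x \mapsto \frac13 \sum_l U_l x U_l^*$ has norm at most $\kappa + \ep$ on the Hilbert space of matrices of trace zero.
\item\label{R:Ind}
For fixed $k$, we have
$\PP\big( \| \frac13 \sum_l a_l \otimes U_l \| > \kappa + \ep \big) \to 0$,
uniformly over deterministic unitaries $a_1, a_2, a_3 \in M_{kn}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(\ref{R:Free}) is due to Voiculescu~\cite{Vo}. For~(\ref{R:Conc}) see~\cite{MM}. Part~(\ref{R:Exp}) is Hastings' theorem~\cite{Ha}, as stated in Lemma~1.8 of~\cite{P2}. By Corollary~1.2 of Bordenave and Collins~\cite{BC} and~(\ref{Eq:Fell}), the expectation of the norm in~(\ref{R:Ind}) is at most $\kappa + o(1)$, uniformly in the $a_l$. Now apply~(\ref{R:Conc}).
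\end{proof}

A \emph{GUE matrix} is a centered Gaussian selfadjoint matrix $X \in M_n$ with $\E(X_{rs} X_{r's'}) = \delta_{rs'} \delta_{sr'} / n$. Its empirical spectral distribution converges in probability to the semicircle law on $[-2, 2]$. Moreover, $\|X\| \to 2$ in probability, and $\sup_n \E \|X\|^p < \infty$ for all finite~$p$. See~\cite{AGZ}.

\section{Tensor products with the same Haar unitaries in both factors}\label{Sec:Haar}

We need a version of Theorem~\ref{T:Random}(\ref{R:Ind}) in which the coefficients depend on~$U$. Some restriction is necessary, since $\| \frac13 \sum_l \ov{U}_l \otimes U_l \| = 1$. We show that coefficients coming from $M_k(C^*(F))$ never behave this way.

The difference between $U$ and $\ov{U}$ enters only through the first lemma. It is the same difference which underlies the asymptotic freeness of a unitarily invariant matrix from its transpose, found by Mingo and Popa~\cite{MP}. The coupling in the proof is that of Collins and Male~\cite{CM}.

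\begin{lemma}\label{L:Cov}
Let $H = (H_1, H_2, H_3)$ be random selfadjoint $n \times n$ matrices, with spectra in $[0, 2\pi)$, such that $(e^{iH_l})_l$ is a Haar triple. Let $H'$ be an independent copy of~$H$. Consider words
\[
A(H) = a_0 H_{l_1} a_1 \cdots H_{l_p} a_p
\qquad \text{and} \qquad
B(H) = b_0 H_{m_1} b_1 \cdots H_{m_q} b_q
\]
of fixed lengths, whose coefficients are deterministic contractions in~$M_n$. Then
\[
\big\| \E [A(H) \otimes B(H)] - \E [A(H) \otimes B(H')] \big\| \to 0
\]
as $n \to \infty$, uniformly in the coefficients.
\end{lemma}

\begin{proof}
We first prove the statement with $H$ and $H'$ replaced by independent triples $X$ and $X'$ of independent GUE matrices. Put $X(t) = tX + \sqrt{1 - t^2}\, X'$. The Gaussian covariance identity, applied to the entries of $A(X)$ and $B(X)$, shows that the difference of the two expectations is
\[
\frac1n \int_0^1 \sum_{l=1}^3 \sum_{r,s=1}^n
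\E \Big[ \frac{\partial A}{\partial (X_l)_{rs}}(X) \otimes \frac{\partial B}{\partial (X_l)_{sr}}(X(t)) \Big] \, dt.
\]
This is a sum, over all factorizations $A = A_1 X_l A_2$ and $B = B_1 X_l B_2$, of the terms
\[
\frac1n \int_0^1 \E \Big[ \big(A_1(X) \otimes B_1(X(t))\big)
\Big( \sum_{r,s} e_{rs} \otimes e_{sr} \Big)
\big(A_2(X) \otimes B_2(X(t))\big) \Big] \, dt.
\]
The middle factor is the flip unitary. The moments of $\|X_l\|$ are bounded, so each term has norm $O(1/n)$.

Let $\psi \colon {\mathbb{R}} \to [0, 2\pi]$ be $2\pi$ times the distribution function of the semicircle law. The laws of $X_l$ and $H_l$ are invariant under unitary conjugation. We may therefore realize these two matrices by conjugating the diagonal matrices of their increasingly ordered eigenvalues by one and the same independent Haar unitary. The empirical spectral distributions of $\psi(X_l)$ and $H_l$ both converge in probability to the uniform distribution on $[0, 2\pi]$. So the $r$th eigenvalue of either matrix is $2\pi r / n + o(1)$, uniformly in~$r$. Hence $\|H_l - \psi(X_l)\| \to 0$ in probability.

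Given $\eta \in (0, 1)$, choose a real polynomial $f$ with $|f - \psi| \leq \eta$ on $[-3, 3]$. Then $\limsup_n \E \|H_l - f(X_l)\|^m \leq \eta^m$ for every~$m$. Couple $H'$ with $X'$ in the same way. By H\"older's inequality, replacing $H_l$ by $f(X_l)$ and $H_l'$ by $f(X_l')$ changes the expectations in the statement by at most $c\eta + o(1)$, where $c$ depends only on $p$ and~$q$. After this replacement the Gaussian case applies. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

The next lemma bounds the number of large singular values. The use of polar decompositions in its proof is familiar from work on quantum expanders; compare~\cite{P2}.

\begin{lemma}\label{L:Few}
Let $a_1, a_2, a_3 \in M_{kn}$ and $b_1, b_2, b_3 \in M_n$ be unitaries. Suppose that $x \mapsto \frac13 \sum_l b_l x b_l^*$ has norm at most $c$ on the Hilbert space of matrices of trace zero. Set $Z = \frac13 \sum_l a_l \otimes b_l$, and let $\mu_1 \geq \mu_2 \geq \cdots$ be the eigenvalues of $Z^*Z$. Then $\mu_r \leq c + (k/r)^{1/4}$ for $1 \leq r \leq kn^2$.
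\end{lemma}

\begin{proof}
Identify $\C^{kn} \otimes \C^n$ with the $kn \times n$ matrices, normed by $\tr(T^*T)^{1/2}$. Then $ZT = \frac13 \sum_l a_l T b_l^{\mathrm{t}}$. Choose orthonormal eigenvectors $T_1, \ldots, T_r$ for $\mu_1, \ldots, \mu_r$. Set $v_l = b_l^{\mathrm{t}} \otimes 1 \in M_n \otimes M_r$, and form the $kn \times nr$ matrices
\[
R = [\,T_1 \ \cdots \ T_r\,]
\qquad \text{and} \qquad
Y = [\,ZT_1 \ \cdots \ ZT_r\,] = \frac13 \sum_l a_l R v_l.
\]
Let $\tau$ be the normalized trace on $M_n \otimes M_r$, and write $\|x\|_2 = \tau(x^*x)^{1/2}$. Then $\|R\|_2 = 1$ and $\|Y\|_2^2 \geq \mu_r$.

With polar decompositions $R = w|R|$ and $Y = w'|Y|$, we have
\[
\tau(Y^* a_l R v_l)
= \tau \Big( \big( |Y|^{1/2} (w')^* a_l w |R|^{1/2} \big) \big( |R|^{1/2} v_l |Y|^{1/2} \big) \Big).
\]
By H\"older's inequality, the first factor has $2$-norm at most $\|Y\|_2^{1/2}$. The second has $2$-norm $\tau(|Y| v_l^* |R| v_l)^{1/2}$. Put $\Psi(x) = \frac13 \sum_l v_l^* x v_l$. Averaging over $l$ gives
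\[
\|Y\|_2^2 \leq \|Y\|_2^{1/2} \, \tau\big(|Y| \Psi(|R|)\big)^{1/2}
\leq \|Y\|_2 \, \|\Psi(|R|)\|_2^{1/2}.
\]
Therefore $\mu_r \leq \|\Psi(|R|)\|_2$.

Let $E$ be the trace preserving conditional expectation onto $1 \otimes M_r$. The map $\Psi$ fixes the range of $E$. Since $v_l^* = \ov{b}_l \otimes 1$, it has norm at most $c$ on the kernel of~$E$. Thus $\mu_r \leq c + \|E(|R|)\|_2$. Orthonormality of the $T_j$ means that $E(R^*R) = 1$, so $0 \leq E(|R|) \leq 1$. Finally, $R$ has rank at most $kn$, so
\[
\|E(|R|)\|_2^2 \leq \tau(|R|) \leq (k/r)^{1/2}. \qedhere
\]
\end{proof}

\begin{proposition}\label{P:Same}
Let $\theta_1, \theta_2, \theta_3 \in M_k(C^*(F))$ be unitaries, let $\ep > 0$, and let $U$ be a Haar triple. Then, with probability tending to $1$ as $n \to \infty$,
\[
\Big\| \frac13 \sum_{l=1}^3 \theta_l(U) \otimes U_l \Big\|^2 \leq \kappa + \ep.
\]
\end{proposition}

\begin{proof}
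Set $z = \frac13 \sum_l \theta_l \otimes g_l$ and $y = z^*z$, in $M_k(C^*(F)) \omax C^*(F)$. Every element $a$ of this algebra is a norm limit of polynomials in the generators. So the map $(U, W) \mapsto a(U, W)$ can be approximated, uniformly in~$n$, by maps which are Lipschitz for the operator norm with constants independent of~$n$.

Let $\mu_r(U)$ be the $r$th largest eigenvalue of $y(U, U)$. By the previous paragraph, Weyl's inequality, and Theorem~\ref{T:Random}(\ref{R:Conc}), we have $\mu_r(U) - \E \mu_r(U) \to 0$ in probability for each~$r$. Suppose that the proposition is false. Passing to a subsequence of dimensions, we may then assume that $\mu_r(U)$ converges in probability to a constant $m_r \in [0, 1]$ for every~$r$, and that $m_1 > \kappa$.

Lemma~\ref{L:Few} and Theorem~\ref{T:Random}(\ref{R:Exp}) give $m_r \leq \kappa + (k/r)^{1/4}$. Hence there is $r$ such that $m_1 = \cdots = m_r > m_{r+1}$. Choose numbers with
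\[
\max(\kappa, m_{r+1}) < \alpha < \alpha' < m_1.
\]
Choose a continuous function $f \colon [0, 1] \to [0, 1]$ which is $0$ on $[0, \alpha]$ and $1$ on $[\alpha', 1]$, and put $P = f(y)$. Call a triple $U$ \emph{good} if $P(U, U)$ is a nonzero projection. A Haar triple is good with probability tending to~$1$. Choose an integer $N$, independent of~$n$, such that
\begin{equation}\label{Eq:Step}
\max_l \|U_l - W_l\| \leq 2\pi / N
\quad \Longrightarrow \quad
\|P(U, U) - P(W, W)\| \leq \tfrac12.
\end{equation}

Let $H$ and $H'$ be as in Lemma~\ref{L:Cov}. For $U \in {\mathrm{U}}(n)^3$ and $0 \leq s \leq N$, define
\[
U^{(s)} = \big( U_l e^{isH_l/N} \big)_{l=1}^3
\qquad \text{and} \qquad
W^{(s)} = \big( U_l e^{isH_l'/N} \big)_{l=1}^3.
\]
If $U$ is a Haar triple independent of $H$, then each $U^{(s)}$ is a Haar triple. By Fubini's theorem we can therefore fix, for each large~$n$, a \emph{deterministic} good $U$ such that $U^{(1)}, \ldots, U^{(N)}$ are all good with probability tending to~$1$. Fix a unit vector $\xi$ in the range of $P(U, U)$. Consider the contraction
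\[
G(H, H') = P\big(U^{(N)}, W^{(N)}\big) \cdots P\big(U^{(2)}, W^{(2)}\big) P\big(U^{(1)}, W^{(1)}\big).
\]

If $p$ and $p'$ are projections with $\|p - p'\| \leq \frac12$, then $\|p'\zeta\| \geq \frac12 \|\zeta\|$ for $\zeta$ in the range of~$p$. Applying this $N$ times, using~(\ref{Eq:Step}), we get
\begin{equation}\label{Eq:Lower}
\liminf_n \E \|G(H, H)\xi\|^2 \geq 4^{-N}.
\end{equation}
On the other hand, $U^{(N)}$ and $W^{(N)}$ are independent Haar triples. Condition on the first and apply Theorem~\ref{T:Random}(\ref{R:Ind}). Since $\kappa^2 < \alpha$, we find that $P(U^{(N)}, W^{(N)}) = 0$ with probability tending to~$1$. So
\begin{equation}\label{Eq:Upper}
\lim_n \E \|G(H, H')\xi\|^2 = 0.
\end{equation}

Now approximate $P$ by a polynomial in the generators, and the exponentials by Taylor polynomials. This approximates $G(H, H')^* G(H, H')$ as closely as we wish, uniformly in $n$, $U$, and the values of $H$ and $H'$, by a fixed finite sum of terms $c \otimes A(H) \otimes B(H')$. Here $c \in M_k$, and $A$ and $B$ are words as in Lemma~\ref{L:Cov} whose coefficients are products of the $U_l$ and $U_l^*$. That lemma yields
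\[
\E \|G(H, H)\xi\|^2 - \E \|G(H, H')\xi\|^2 \to 0,
\]
contradicting (\ref{Eq:Lower}) and~(\ref{Eq:Upper}).
\end{proof}

\section{Finite dimensional approximation of $D \omax D$}\label{Sec:D}

We first replace $M$ by a separable subalgebra, using a standard closing off argument.

\begin{lemma}\label{L:D}
There are real unitaries $w_1, w_2, \ldots \in M$, with $w_l = \lambda(g_l)$ for $l \leq 3$, such that for $D = C^*(w_1, w_2, \ldots)$ the map $C \omax D \to C \omax M$ is isometric.
\end{lemma}

\begin{proof}
Let ${\mathcal{D}}$ be the family of C*-subalgebras of $M$ generated by countably many real unitaries, among them the $\lambda(g_l)$. Every countable subfamily has an upper bound in~${\mathcal{D}}$. We claim that the union of ${\mathcal{D}}$ is~$M$. Since $\ov{M} = M$, the algebra $M$ is spanned by its real selfadjoint and real skewadjoint elements. A real selfadjoint element has real spectral projections, so it lies in the closed span of countably many real selfadjoint unitaries. A real skewadjoint element $x$ with $\|x\| < 1$ lies in the C*-algebra generated by the real unitary~$e^x$. This proves the claim.

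For $t \in C \odot M$, the norms $\|t\|_{C \omax D'}$ decrease as $D'$ increases in~${\mathcal{D}}$. Their limit defines a C*-norm on $C \odot M$ which dominates the maximal norm, and hence equals it. The limit is attained, because countable subfamilies have upper bounds. We can therefore choose $D_1 \subseteq D_2 \subseteq \cdots$ in ${\mathcal{D}}$ such that $\|t\|_{C \omax D_{m+1}} = \|t\|_{C \omax M}$ for all $t$ in a countable subset of $C \odot D_m$ which is dense for the projective norm. Let $D$ be the norm closure of $\bigcup_m D_m$.
\end{proof}

Fix such a sequence $(w_l)$, and define $q \colon C \to D$ by $q(u_l) = w_l$.

\begin{definition}\label{D:Adm}
A pair $(\pi, \beta)$ of representations of $C$ in matrix algebras is \emph{admissible} if
\[
\Big\| \sum_{l=1}^3 \pi(u_l) \otimes \ov{\beta}(u_l) \Big\| \leq 3\gamma.
\]
\end{definition}

\begin{proposition}\label{P:Approx}
For every $t \in C \odot C$,
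\[
\|(q \otimes q)(t)\|_{D \omax D}
\leq \sup \big\{ \|(\pi \otimes \beta)(t)\| \colon (\pi, \beta) \text{ is admissible} \big\}.
\]
\end{proposition}

\begin{proof}
By continuity, we may assume that $t$ is a polynomial in finitely many generators and their inverses. Let $s < \|(q \otimes q)(t)\|_{\max}$. By Lemma~\ref{L:D},
\[
s < \|(\id \otimes q)(t)\|_{C \omax D} = \|(\id \otimes q)(t)\|_{C \omax M}.
\]
Theorem~\ref{T:Nor} provides commuting representations $\pi_0$ of $C$ and $\sigma$ of $M$, with $\sigma$ normal, such that $\|(\pi_0 \times (\sigma \circ q))(t)\| > s$. Restricting to a cyclic subspace, we may take the Hilbert space to be separable. Then $\sigma$ is a subrepresentation of $x \mapsto 1 \otimes x$ on $\ell^2 \otimes \ell^2(F)$. Extend $\pi_0$ by letting every $u_l$ act as the identity on the orthogonal complement. We may thus assume that $\sigma(x) = 1 \otimes x$ and that $\pi_0(C) \subseteq B(\ell^2) \mathbin{\ov{\otimes}} \rho(F)''$. There are $k_0$ and a unit vector $\zeta \in \C^{k_0} \otimes \ell^2(F)$ such that $\|(\pi_0 \times (\sigma \circ q))(t)\zeta\| > s$.

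Every unitary in a von Neumann algebra is an exponential. So Kaplansky's density theorem shows that each $\pi_0(u_l)$ is a *-strong limit of unitaries $e^{ix}$ with $x$ selfadjoint in $\bigcup_k M_k \otimes \rho(C^*(F))$. Likewise, each $w_l$ with $l > 3$ is a *-strong limit of unitaries $e^{ix}$ with $x$ selfadjoint in $\lambda(C^*(F))$. Lift these selfadjoint elements to $M_k(C^*(F))$ and $C^*(F)$, and send the unused generators to~$1$. We obtain $k \geq k_0$ and unital homomorphisms
\[
\theta \colon C \to M_k(C^*(F))
\qquad \text{and} \qquad
\theta' \colon C \to C^*(F),
\]
with $\theta'(u_l) = g_l$ for $l \leq 3$, such that $a = (\theta \otimes \theta')(t)$ has norm greater than $s$ in the representation $\id_{M_k} \otimes (\rho \times \lambda)$ on $\C^k \otimes \ell^2(F)$.

Let $U$ be a Haar triple, and let $\Omega = n^{-1/2} \sum_r e_r \otimes e_r \in \C^n \otimes \C^n$. For $g, g' \in F$, Theorem~\ref{T:Random}(\ref{R:Free}) gives
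\[
\big\langle (g(\ov{U}) \otimes g'(U))\Omega, \Omega \big\rangle
= \tr\big(g(U)^* g'(U)\big)
\longrightarrow \langle \rho(g)\lambda(g')\delta_1, \delta_1 \rangle
\]
in probability. The vector $\delta_1$ is cyclic for $\rho \times \lambda$. It follows that $\|a(\ov{U}, U)\| > s$ with probability tending to~$1$.

Define $\pi(c) = \theta(c)(\ov{U})$ and $\beta(c) = \theta'(c)(U)$. Then $(\pi \otimes \beta)(t) = a(\ov{U}, U)$, and
\[
\sum_{l=1}^3 \pi(u_l) \otimes \ov{\beta}(u_l) = \sum_{l=1}^3 \theta(u_l)(\ov{U}) \otimes \ov{U}_l.
\]
Since $\ov{U}$ is a Haar triple and $\gamma^2 > \kappa$, Proposition~\ref{P:Same} shows that $(\pi, \beta)$ is admissible with probability tending to~$1$. So some admissible pair satisfies $\|(\pi \otimes \beta)(t)\| > s$.
\end{proof}

\section{The description of the algebras $A_j$}\label{Sec:Blocks}

Throughout this section and the next, $J$ is a nonempty countable set, and $E_+, E_- \subseteq J \times J$ are symmetric sets which contain the diagonal. We construct algebras $A_j$ for $j \in J$. The use of a quasicentral approximate unit to obtain asymptotic representations of a cone is standard; for its use with nuclear pairs, see \cite{K1} and~\cite{P3}. Separating different stages by a bound on one fixed tensor, as in~(\ref{Eq:Sep}) below, is an idea from the work of Junge and Pisier~\cite{JP}.

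\begin{notation}
Let $K = \ker(q)$, and choose a sequential approximate unit $(e_m)$ of positive contractions for $K$ which is quasicentral in~$C$. The $w_l$ are real, so $\ov{K} = K$. Replacing $e_m$ by $\frac12(e_m + \ov{e}_m)$, we may assume that $e_m$ is real.

Set $u_0 = 1$ and $w_0 = 1$. For $c \in C$ and a scalar $s$, write $cu = (cu_l)_{l \geq 0}$ and $sw = (sw_l)_{l \geq 0}$. Let ${\mathcal{P}}$ be the free unital *-algebra on variables indexed by $l \geq 0$. An element $p \in {\mathcal{P}} \odot {\mathcal{P}}$ can be evaluated at a sequence $x$ in a unital algebra $A$ and a sequence $y$ in a unital algebra $B$, giving $p(x, y) \in A \odot B$. For a representation $\sigma \colon C \to M_n$, set $\sigma^+ = \sigma$ and $\sigma^- = \ov{\sigma}$.
\end{notation}

\begin{definition}\label{D:Stages}
A \emph{task} is a tuple $(\ep, j, j', p, s, s')$, in which $\ep \in \{+, -\}$, $(j, j') \in E_{\ep}$, the element $p \in {\mathcal{P}} \odot {\mathcal{P}}$ has coefficients in ${\mathbb{Q}} + i{\mathbb{Q}}$, and $s, s' \in [0, 1]$ are rational. List the tasks in a sequence so that each occurs infinitely often.

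We treat the $n$th task $(\ep, j, j', p, s, s')$ at stage~$n$. First choose $h_n = 1 - e_{m(n)}$, with $m(n) \geq n$ so large that
\begin{equation}\label{Eq:Sep}
\Big\| \sum_{l=1}^3 \sigma(u_l) \otimes h_n u_l \Big\| \leq 3\gamma
\quad \text{for all } \sigma \in \{ \pi_r, \ov{\pi}_r, \beta_r, \ov{\beta}_r \colon r < n \}.
\end{equation}
This is possible because, as $m(n) \to \infty$, each of these norms tends to the corresponding quotient norm, which is $3\kappa$ by~(\ref{Eq:Fell}). Since $q(h_n) = 1$, Proposition~\ref{P:Approx} then provides an admissible pair $(\pi_n, \beta_n)$ such that
\begin{equation}\label{Eq:Task}
\big\| (\pi_n \otimes \beta_n)\big( p(s h_n u, \, s' h_n u) \big) \big\|
\geq \|p(sw, s'w)\|_{D \omax D} - \tfrac1n.
\end{equation}
We declare $(n, \pi_n, s)$ to be a \emph{coordinate of~$j$}, and $(n, \beta_n^{\ep}, s')$ to be a \emph{coordinate of~$j'$}.
\end{definition}

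Each $j \in J$ receives at most two coordinates at each stage. It receives infinitely many altogether, since $(j, j) \in E_+$.

\begin{definition}\label{D:A}
For $j \in J$, form the product $\prod M_{\dim(\sigma)}$ over all coordinates $(n, \sigma, s)$ of~$j$. For $\ep \in \{+, -\}$, let $A_j^{\ep}$ be its unital C*-subalgebra generated by the contractions
\[
x_l = \big( s \, \sigma^{\ep}(h_n u_l) \big)_{(n, \sigma, s)}, \qquad l \geq 0.
\]
We call these the \emph{standard generators} of $A_j^{\ep}$. Set $A_j = A_j^+$.
\end{definition}

These algebras are separable and residually finite dimensional. Since $h_n$ is real, the standard generators of $A_j^-$ are the complex conjugates of those of~$A_j$. Transposition therefore gives an isomorphism
\begin{equation}\label{Eq:Op}
A_j^{\op} \cong A_j^-.
\end{equation}

\begin{lemma}\label{L:Dom}
Let $(j, j') \in E_{\ep}$, and let $x$ and $y$ be the standard generators of $A_j$ and $A_{j'}^{\ep}$. Then
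\[
\|p(sw, s'w)\|_{D \omax D} \leq \|p(x, y)\|_{\min}
\]
for all $p \in {\mathcal{P}} \odot {\mathcal{P}}$ and $s, s' \in [0, 1]$. Moreover, each of the algebras $A_j^{\pm}$ has a unital homomorphism to $D$ which sends the $l$th standard generator to~$w_l$.
\end{lemma}

\begin{proof}
Suppose that $(\ep, j, j', p, s, s')$ is the $n$th task. The operator on the left of~(\ref{Eq:Task}) is then the image of $p(x, y)$ under the tensor product of two coordinate representations. Each task occurs infinitely often, so the inequality holds for rational data. The general case follows by continuity.

Apply this with $j' = j$, $\ep = +$, $s = 1$, and $p \in {\mathcal{P}} \odot 1$. It gives the homomorphism $A_j \to D$. Since the $w_l$ are real, complex conjugation gives the homomorphism $A_j^- \to D$.
\end{proof}

\begin{lemma}\label{L:Reps}
Let $A = A_j^{\ep}$, with standard generators $x_l$, and let $\varphi$ be a factor representation of $A$ which is not of type~${\mathrm{I}}$. Then there are $s \in (0, 1]$ and a unital homomorphism $\psi \colon D \to \varphi(A)$ such that $\varphi(x_l) = s\psi(w_l)$ for all $l \geq 0$.
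\end{lemma}

\begin{proof}
Let $I$ be the intersection of $A$ with the $c_0$-sum $\bigoplus M_{\dim(\sigma)}$. This ideal is of type~I. If $\varphi(I)$ were nonzero, it would be weakly dense in the factor $\varphi(A)''$, which would then be of type~I. So we may regard $\varphi$ as a representation of
\[
A / I \subseteq Q = \prod M_{\dim(\sigma)} \Big/ \bigoplus M_{\dim(\sigma)}.
\]

Let $h \in Q$ be the image of $x_0$, and let $\Theta \colon C \to Q$ be induced by the representations $\sigma^{\ep}$. Then $0 \leq h \leq 1$. By the choice of the approximate unit, $h$ commutes with $\Theta(C)$, and $h\Theta(K) = 0$. The image of $x_l$ is $h\Theta(u_l)$. If $g$ is a group word of length $m$ in the $u_l$, then $h^r \Theta(g) \in A/I$ for all $r \geq m$. The Weierstrass theorem gives $h\Theta(g) \in A/I$. Thus $h\Theta(C) \subseteq A/I$.

Since $h$ is central in $A/I$, there is $s \in [0, 1]$ such that $\varphi(h) = s \cdot 1$. If $s = 0$, then $\varphi(x_l^* x_l) = \varphi(h^2) = 0$ for all~$l$, so that $\varphi(A) = \C \cdot 1$ is of type~I. Hence $s > 0$. The map $c \mapsto s^{-1} \varphi(h\Theta(c))$ is unital, linear, and *-preserving. It is multiplicative because
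\[
\varphi(h\Theta(c)) \, \varphi(h\Theta(c')) = \varphi(h) \, \varphi(h\Theta(cc')).
\]
It vanishes on $K$, so it induces the required homomorphism~$\psi$.
\end{proof}

\section{The pair $(A_j, A_{j'}^{\ep})$ is nuclear exactly when $(j, j') \in E_{\ep}$}\label{Sec:Pairs}

\begin{proposition}\label{P:Yes}
If $(j, j') \in E_{\ep}$, then $(A_j, A_{j'}^{\ep})$ is nuclear.
\end{proposition}

\begin{proof}
It suffices to show that every irreducible representation of $A_j \omax A_{j'}^{\ep}$ factors through the minimal tensor product. Such a representation has the form $\varphi \times \varphi'$, with $\varphi$ and $\varphi'$ commuting factor representations. If either is of type~I, then $\varphi \times \varphi'$ is unitarily equivalent to a spatial tensor product of representations, and we are done.

Otherwise, Lemma~\ref{L:Reps} gives $s, s' \in (0, 1]$ and representations $\psi, \psi'$ of $D$ such that $\varphi(x_l) = s\psi(w_l)$ and $\varphi'(y_l) = s'\psi'(w_l)$. Here $x$ and $y$ are the standard generators. The ranges of $\psi$ and $\psi'$ commute, because they are contained in those of $\varphi$ and~$\varphi'$. For $p \in {\mathcal{P}} \odot {\mathcal{P}}$, Lemma~\ref{L:Dom} now gives
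\[
\|(\varphi \times \varphi')(p(x, y))\|
\leq \|p(sw, s'w)\|_{D \omax D}
\leq \|p(x, y)\|_{\min}.
\]
The elements $p(x, y)$ are dense in the maximal tensor product, so the proof is complete.
\end{proof}

\begin{proposition}\label{P:No}
Suppose that $(j, j') \notin E_{\ep}$. Let $x$ and $y$ be the standard generators of $A_j$ and $A_{j'}^{\ep}$, and set $z = \sum_{l=1}^3 x_l \otimes y_l$. Then $\|z\|_{\max} = 3$ and $\|z\|_{\min} \leq 3\gamma$. In particular, $(A_j, A_{j'}^{\ep})$ is not nuclear.
\end{proposition}

\begin{proof}
Map both algebras to $D \subseteq M$ using Lemma~\ref{L:Dom}. Conjugate the second map by the unitary $\delta_g \mapsto \delta_{g^{-1}}$, which carries $M$ onto~$M'$. The resulting commuting representations send $z$ to $\sum_{l=1}^3 \lambda(g_l)\rho(g_l)$. This operator sends $\delta_1$ to $3\delta_1$, so $\|z\|_{\max} = 3$.

The norm $\|z\|_{\min}$ is the supremum of the numbers
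\begin{equation}\label{Eq:Min}
ss' \Big\| \sum_{l=1}^3 \sigma(h_n u_l) \otimes \omega^{\ep}(h_m u_l) \Big\|,
\end{equation}
as $(n, \sigma, s)$ runs over the coordinates of $j$ and $(m, \omega, s')$ over those of~$j'$.

If $n < m$, factor out the contraction $\sigma(h_n) \otimes 1$ and apply~(\ref{Eq:Sep}) at stage $m$ to~$\sigma$. This bounds~(\ref{Eq:Min}) by $3\gamma$. If $m < n$, factor out $1 \otimes \omega^{\ep}(h_m)$ and apply~(\ref{Eq:Sep}) at stage $n$ to $\omega^{\ep}$, getting the same bound.

Finally, suppose that $n = m$. We have $j \neq j'$, since $E_{\ep}$ contains the diagonal. So the two indices of the $n$th task are $j$ and $j'$, in some order. As $E_{\ep}$ is symmetric and does not contain $(j, j')$, the sign of this task is~$-\ep$. It follows that $(\sigma, \omega^{\ep})$ is one of
\[
(\pi_n, \ov{\beta}_n), \qquad (\ov{\beta}_n, \pi_n), \qquad (\beta_n, \ov{\pi}_n).
\]
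The flip and complex conjugation preserve norms. Therefore, after factoring out $\sigma(h_n) \otimes \omega^{\ep}(h_n)$, admissibility of $(\pi_n, \beta_n)$ bounds~(\ref{Eq:Min}) by $3\gamma$ in each case.
\end{proof}

\section{Simple examples}\label{Sec:Simple}

We obtain simple algebras by the inductive limit construction of Dadarlat~\cite{Da}. We include the verification of the properties we use.

\begin{lemma}\label{L:Simple}
Let $A$ be a separable unital residually finite dimensional C*-algebra. Then there is a simple separable unital C*-algebra $S$, with a unique tracial state and absorbing the universal UHF algebra, such that for every unital C*-algebra~$B$:
\begin{enumerate}
\item $(S, B)$ is nuclear if and only if $(A, B)$ is nuclear.
\item $(S^{\op}, B)$ is nuclear if and only if $(A^{\op}, B)$ is nuclear.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a separating sequence $(\sigma_n)$ of finite dimensional representations of $A$ in which each term is repeated infinitely often. Set $k_1 = 1$ and $k_{n+1} = (1 + \dim(\sigma_n)) k_n$. Define $\varphi_n \colon M_{k_n}(A) \to M_{k_{n+1}}(A)$ by
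\[
\varphi_n(a) = \diag\big( a, \ (\id \otimes \sigma_n)(a) \otimes 1_A \big),
\]
and let $S_0$ be the inductive limit. For $m \geq n$, the image of $a \in M_{k_n}(A)$ in $M_{k_m}(A)$ has the form $\diag(a, b)$ with $b$ a scalar matrix.

A nonzero ideal of $S_0$ contains a nonzero element $a$ of some $M_{k_n}(A)$. Choose $m \geq n$ such that $(\id \otimes \sigma_m)(a) \neq 0$. A corner of the image of $a$ in $M_{k_{m+1}}(A)$ is then a nonzero scalar matrix. So the ideal contains~$1$, and $S_0$ is simple.

Each $M_{k_n}(A)$ has a tracial state, so $S_0$ has one by compactness. Any two tracial states agree on scalar matrices. Writing $a \in M_{k_n}(A)$ as $\diag(a, b)$ at stage $m$, we see that their values at $a$ differ by at most $2\|a\| k_n / k_m$. Letting $m \to \infty$ proves uniqueness.

Let $S$ be the tensor product of $S_0$ with the universal UHF algebra. It is simple and has a unique tracial state. It is the closure of an increasing union of subalgebras isomorphic to matrix algebras over~$A$. Suppose that $(A, B)$ is nuclear. If $T$ is one of these subalgebras and $t \in T \odot B$, then
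\[
\|t\|_{S \omax B} \leq \|t\|_{T \omax B} = \|t\|_{\min}.
\]
So $(S, B)$ is nuclear.

For the converse, note that the maps $\varphi_n$ preserve the $(1, 1)$ entry. Taking this entry, and applying a state on the UHF factor, gives a unital completely positive left inverse for the inclusion $A \to S$. Hence $A \omax B \to S \omax B$ is isometric, and nuclearity of $(S, B)$ implies that of $(A, B)$.

The increasing union and the left inverse both pass to opposite algebras, so the same argument proves~(2).
\end{proof}

\begin{theorem}\label{T:Main}
Let $L$ be a nonempty countable set, and let $R_+, R_- \subseteq L \times L$ be arbitrary symmetric sets. Then there are simple separable unital C*-algebras $S_j$, for $j \in L$, such that for all $j, j' \in L$:
\begin{enumerate}
\item $(S_j, S_{j'})$ is nuclear if and only if $(j, j') \in R_+$.
\item $(S_j, S_{j'}^{\op})$ is nuclear if and only if $(j, j') \in R_-$.
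\end{enumerate}
Each $S_j$ has a unique tracial state, has the WEP, and absorbs the universal UHF algebra.
\end{theorem}

\begin{proof}
Set $J = L \times \{1, 2\}$. Let $E_{\ep}$ consist of the diagonal of $J \times J$ together with all pairs $((j, r), (j', r'))$ such that $(j, j') \in R_{\ep}$. Construct the algebras of Definition~\ref{D:A}, and put
\[
B_j = A_{(j,1)} \oplus A_{(j,2)}.
\]

A pair of finite direct sums is nuclear if and only if all pairs of summands are nuclear. If $(j, j') \in R_{\ep}$, then all four pairs $((j, r), (j', r'))$ are in~$E_{\ep}$. If $(j, j') \notin R_{\ep}$, then $((j, 1), (j', 2)) \notin E_{\ep}$, even when $j = j'$. By Propositions \ref{P:Yes} and~\ref{P:No}, together with~(\ref{Eq:Op}), the algebras $B_j$ satisfy (1) and~(2). Since $E_-$ contains the diagonal, each summand of $B_j$ forms a nuclear pair with its opposite, and so has the WEP. Thus $(B_j, C)$ is nuclear.

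Let $S_j$ be obtained from $B_j$ by Lemma~\ref{L:Simple}. Applying that lemma in each entry gives (1) and~(2). Applying it with $B = C$ gives the WEP.
\end{proof}

\begin{corollary}\label{C:Single}
There are simple separable unital C*-algebras $S$ and $T$, with the additional properties in Theorem~\ref{T:Main}, such that
\[
S \omax S = S \omin S,
\qquad
S \omax S^{\op} \neq S \omin S^{\op},
\]
and
\[
T \omax T \neq T \omin T,
\qquad
T \omax T^{\op} = T \omin T^{\op}.
\]
In particular, $S \omax S$ is simple and $S \omax S^{\op}$ is not.
\end{corollary}

\begin{proof}
Take $L$ to be a single point, and let exactly one of $R_+$ and $R_-$ be nonempty. The last statement follows from Takesaki's theorem that the minimal tensor product of simple C*-algebras is simple.
\end{proof}

The identity map $B \to B^{\op}$ is an isometric Jordan *-isomorphism. So the class of algebras which form a nuclear pair with $B$ is not determined by the norm, order, and Jordan structure of~$B$.

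\section{Open problems}\label{Sec:Open}

Nuclearity of $(A, A^{\op})$ implies the WEP. Corollary~\ref{C:Single} shows that the corresponding statement for $(A, A)$ cannot be reduced to this one by replacing an entry with its opposite. Our examples do not decide it, since they all have the WEP.

\begin{question}
If $(A, A)$ is nuclear, must $A$ have the WEP?
\end{question}

The algebras $S$ and $T$ of Corollary~\ref{C:Single} fail the LLP, since otherwise Kirchberg's criterion would make all four pairs nuclear.

\begin{question}
Suppose that $A$ has the LLP and that $(A, B)$ is nuclear. Must $(A, B^{\op})$ be nuclear?
\end{question}

\end{document}
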